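\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Discounts and Virtual Auctions for\\ Truthful Assignment without Money}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized assignment problem (GAP) in the private graph model of Dughmi and Ghosh. Values, sizes and capacities are public, each job privately knows the machines it can use, and payments are not allowed. Dughmi and Ghosh gave an $O(\log n)$-approximate truthful-in-expectation mechanism, and Chen, Gravin and Lu improved the ratio to a constant. The best ratio known in polynomial time was $4$ even when sizes, or values, do not depend on the machine.

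We give a truthful-in-expectation mechanism for the GAP with ratio $\frac{e}{e-1}<1.582$. It multiplies the values of each job by a random discount, maximizes discounted welfare, and cancels part of the result. It needs an exact solver, and works for any downward-closed constraint. For maximum weight matching, a variant achieves $4/3$, whereas we show that the best ratio of a universally truthful mechanism is exactly $\frac{e}{e-1}$. We then give a $2.8$-approximate truthful-in-expectation mechanism for the GAP that runs in expected polynomial time. It computes an equilibrium of virtual pay-your-bid auctions, one for each machine.
\end{abstract}

\section{Introduction}

In the generalized assignment problem (GAP), jobs are to be placed on machines of limited capacity. The value and the size of a job both depend on its machine, and the goal is to maximize \emph{welfare}, the total value of the placed jobs. When the jobs are selfish and payments are allowed, the VCG mechanism finds the optimum truthfully. Without payments, no useful guarantee is possible if values are private. Dughmi and Ghosh \cite{DG} therefore proposed the \emph{private graph model}, in which all numbers are public and a job's only secret is its set of compatible machines. A job may hide compatible machines, and it may claim incompatible ones.

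Two things stand between such a mechanism and the optimal welfare. One is that the GAP is NP-hard. The other is that exact optimization is not truthful: a job may hide a mediocre machine in order to force its way onto a better one. In this paper we first bound the cost of incentives alone, and then the cost of incentives and efficient computation together.

Our starting point is a simple identity. Suppose that a job would pay $p_j$ for machine $j$ under VCG, and has value $v_j$ for it. Its VCG utility, $\max_j(v_j-p_j)_+$, can only fall when it hides machines. Now multiply all its values by a uniformly random $\tau\in[0,1]$ before optimizing, and charge nothing. The job receives the machine maximizing $\tau v_j-p_j$, if this maximum is positive. The value of that machine is the derivative in $\tau$ of $\max_j(\tau v_j-p_j)_+$. So the job's expected value is exactly its VCG utility, and the random discount has done the work of the payment.

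\subsection{Our Results}

We develop this idea in \S\ref{sec:discount}. For maximum weight bipartite matching (MWBM), uniform discounts give a $4/3$-approximation (Theorem~\ref{thm:matching}). We also show that no universally truthful mechanism beats $\frac{e}{e-1}$, even for matching and with unlimited computation (Theorem~\ref{thm:universal}). A different distribution of discounts, together with random cancellations, gives a truthful-in-expectation mechanism with ratio $\frac{e}{e-1}$ for the GAP and for every other downward-closed constraint (Theorem~\ref{thm:general}). This mechanism calls an exact solver. For a fixed number of machines, it can be made efficient at an additional loss of $\epsilon$.

In \S\ref{sec:auction} we turn to efficient mechanisms for any number of machines. Each machine runs a virtual auction, in which job $i$ bids its value less a target $u_i$. We choose the targets so that each job's total payment equals its target. No payment is collected. Instead, the job \emph{receives} expected value equal to its payment. This gives a $2.8$-approximation for the GAP (Theorem~\ref{thm:poly}).

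Table~\ref{table} summarizes the bounds. The truthfulness in all our theorems is exact, and covers both hiding and inventing edges. We do not achieve $\frac{e}{e-1}$ for the GAP in polynomial time, and we do not claim that any of our truthful-in-expectation ratios is optimal.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
{\bf Problem} & {\bf Previous} & {\bf This paper}\\
\hline
GAP, unrestricted time & $O(1)$ \cite{CGL} & $\frac{e}{e-1}$\\
GAP & $O(1)$ \cite{CGL} & $2.8$\\
Size-invariant GAP, value-invariant GAP & $4$ \cite{DG,CGL} & $2.8$\\
GAP, fixed number of machines & $O(1)$ \cite{CGL} & $\frac{e}{e-1}+\epsilon$\\
MWBM & $2$ \cite{DG}; $\frac{e}{e-1}$ implicit in \cite{TWZ} & $4/3$\\
\hline
\end{tabular}
\caption{Ratios of truthful-in-expectation mechanisms. Except in the first row, our mechanisms run in expected polynomial time.}
\label{table}
\end{table}

\subsection{Related Work}

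Approximate mechanism design without money was proposed by Procaccia and Tennenholtz \cite{PT}. Dughmi and Ghosh \cite{DG} obtained ratio $O(\log n)$ for the GAP, and ratio $4$ when either sizes or values do not depend on the machine. For MWBM they showed that $2$ is the best deterministic ratio, and proved a lower bound of about $1.09$ for truthful-in-expectation mechanisms. Chen, Gravin and Lu \cite{CGL} used stable matching and random sampling to obtain a constant ratio for the GAP, and ratio $4$ for the same special cases. Their mechanisms are universally truthful, which is a stronger property than ours. Later work \cite{CKST,CKKM} reports their $O(1)$ as the best bound for the GAP. Colini-Baldeschi et al.\ \cite{CKST} add predictions to the model. Cembrano et al.\ \cite{CKKM} let agents win several items, and obtain ratio $6.018$ for $2$-exchange systems. Without incentives, the GAP can be approximated to within $\frac{e}{e-1}+\epsilon$ \cite{FGMS}, and in fact slightly better \cite{FV}.

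Several of our ingredients have appeared in other settings. The identity above is the payment formula of Myerson \cite{Myerson}, applied along a ray of valuations. Randomly lowered bids are used to compute payments in \cite{BKS}, and random scaling is used for money burning in \cite{Ezra}. Tang, Wu and Zhang \cite{TWZ} apply random discounts to greedy matching. The density $1/\tau$ on $[1/e,1]$ is familiar from the analysis of first-price auctions \cite{ST}. Cancellation replaces payment in \cite{DG,CGG,CKKM}. Lower bounds of $\frac{e}{e-1}$ for house allocation were proved in \cite{KMRZ} under additional assumptions on the mechanism.

The bids in \S\ref{sec:auction} are the marginal values used in the local search of \cite{FGMS}. The two monotonicity properties of our auction parallel substitutability and the law of aggregate demand \cite{HM}, and our contraction argument follows Crandall and Tartar \cite{CT}. As in \cite{LS,DG}, we preserve incentives by rounding a fractional solution with exact marginals. The rounding is analyzed with a weight function in the style of bin packing \cite{JDUGG}.

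\section{Model}

\subsection{The Generalized Assignment Problem}

There are jobs $[n]$ and machines $[m]$. Each pair $(i,j)$ has a rational value $v_{ij}\ge0$ and size $s_{ij}>0$, and machine $j$ has capacity $c_j>0$. An \emph{assignment} is a set of pairs that contains each job at most once. It is \emph{feasible} if the sizes on each machine sum to at most its capacity. MWBM is the case in which all sizes and capacities are $1$.

A pair with $v_{ij}=0$ or $s_{ij}>c_j$ is useless, and we drop it from every edge set, true or reported. Its value and size are then immaterial. After rescaling, we may therefore assume that $v_{ij}>0$ and $0<s_{ij}\le c_j=1$ for all pairs. We write $a_+=\max\{a,0\}$.

\subsection{Truthfulness in the Private Graph Model}

All the data above are public. Job $i$ privately holds a set $E_i\subseteq[m]$ of compatible machines. It obtains $v_{ij}$ from machine $j$ if $j\in E_i$, and nothing otherwise. We write $E=\{(i,j):j\in E_i\}$, and let $\OPT$ be the largest welfare of a feasible assignment contained in $E$. A mechanism maps reported sets to a feasible assignment, possibly at random. It is \emph{$\rho$-approximate} if its expected welfare on truthful reports is always at least $\OPT/\rho$.

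\begin{definition}
Fix the reports of the jobs other than $i$, and let $x_{ij}(D)$ be the probability that $i$ is assigned to $j$ when it reports $D$. A mechanism is \emph{truthful in expectation} if, for every such choice and all $E_i,D\subseteq[m]$,
\[
\sum_{j\in E_i}v_{ij}x_{ij}(E_i)\ \ge\ \sum_{j\in E_i}v_{ij}x_{ij}(D).
\]
It is \emph{universally truthful} if it is a distribution over deterministic mechanisms with this property.
\end{definition}

Our mechanisms use random real numbers. Appendix~\ref{app} shows how to run them exactly with random bits, which is why running times are bounded in expectation.

\section{Mechanisms Based on Random Discounts}\label{sec:discount}

We first record how the outcome of a job varies with its discount. We then treat matching, and finally arbitrary constraints.

\subsection{Prices and Surplus}

Let $\F$ be a nonempty public family of assignments that is \emph{downward closed}, meaning that subsets of members are members. Given reports $E$ and discounts $t\in[0,1]^n$, let
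\[
\Phi(t)=\max\Big\{\sum_{(i,j)\in X}t_iv_{ij}\ :\ X\in\F,\ X\subseteq E\Big\}.
\]
We call any maximizer a \emph{discounted optimum}. Ties may be broken arbitrarily.

Fix a job $i$, together with the reports and discounts of the other jobs. Let $\Phi_0$ be the best discounted welfare without $i$. Let $\Phi_0-p_{ij}$ be the best discounted welfare of the other jobs, on their reported edges, in a member of $\F$ that contains $(i,j)$. If there is no such member, put $p_{ij}=\infty$. Downward closure gives $p_{ij}\ge0$. These \emph{prices} depend on neither the report nor the discount of $i$. If $i$ reports $D$ and has discount $\tau$, the optimal discounted welfare is $\Phi_0+S_D(\tau)$, where
\[
S_D(\tau)=\max\Big\{0,\ \max_{j\in D}(\tau v_{ij}-p_{ij})\Big\}.
\]
Let $a_D(\tau)=v_{ij}$ if the discounted optimum assigns $i$ to $j$, and let $a_D(\tau)=0$ if it leaves $i$ unassigned. Call $\tau\in[0,1]$ \emph{useful} if $i$ is assigned to a machine in its true set $E_i$.

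\begin{lemma}\label{lem:surplus}
For every report $D$:
\begin{enumerate}
\item[(a)] $S_D(\tau)=\int_0^\tau a_D(r)\,dr$ and $S_D(\tau)\le\tau a_D(\tau)$.
\item[(b)] If $\tau_0$ is the supremum of a nonempty set of useful discounts, then $S_D(\tau_0)\le S_{E_i}(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $i$ is assigned to $j$, then $S_D(\tau)=\tau v_{ij}-p_{ij}$. If it is unassigned, then $S_D(\tau)=0$. In both cases $S_D(\tau)\le\tau a_D(\tau)$, and a line of slope $a_D(\tau)$ touches $S_D$ from below at $\tau$. Since $S_D$ is piecewise linear and $S_D(0)=0$, this proves (a). At a useful $\tau$ we have $S_D(\tau)=\tau v_{ij}-p_{ij}$ for some $j\in E_i$, and this is at most $S_{E_i}(1)$. Part (b) follows by continuity.
\end{proof}

\subsection{Warmup: Maximum Weight Bipartite Matching}

Let $\F$ be the family of matchings, and consider Algorithm~\ref{alg:matching}.

\begin{algorithm}[h]
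\caption{Mechanism for MWBM}\label{alg:matching}
\begin{algorithmic}[1]
\STATE Draw $t_1,\dots,t_n$ independently and uniformly from $[0,1]$.
\RETURN a maximum weight matching in $E$ for the weights $t_iv_{ij}$.
\end{algorithmic}
\end{algorithm}

We use two classical facts. Let $\nu(H)$ be the maximum weight of a matching in a bipartite graph $H$ with nonnegative weights. Shapley \cite{Shapley} showed that, for every job $i$ and machine $j$,
\begin{equation}\label{eq:shapley}
\nu(H)-\nu(H-j)\ \ge\ \nu(H-i)-\nu(H-i-j).
\end{equation}
Demange \cite{Demange} and Leonard \cite{Leonard} showed that the numbers $q_j=\nu(H)-\nu(H-j)$ extend to an optimal dual solution. That is, there are $r_i\ge0$ such that $r_i+q_j$ is at least the weight of each edge $(i,j)$, and $\sum_ir_i+\sum_jq_j=\nu(H)$.

\begin{theorem}\label{thm:matching}
Algorithm~\ref{alg:matching} is a $4/3$-approximate, truthful-in-expectation mechanism for MWBM that runs in expected polynomial time.
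\end{theorem}
\begin{proof}
Condition on $t_{-i}$. By Lemma~\ref{lem:surplus}(a), a truthful report gives job $i$ expected value $S_{E_i}(1)$. A report $D$ gives it nothing if no discount is useful. Otherwise it gives at most $\int_0^{\tau_0}a_D=S_D(\tau_0)$, where $\tau_0$ is the supremum of the useful discounts. Lemma~\ref{lem:surplus}(b) now proves truthfulness.

For the ratio, let the reports be truthful and let $X^*$ be an optimal matching. Let $H$ be the graph $E$ with the discounted weights. The right side of \eqref{eq:shapley} is $p_{ij}$, so the two facts give
\[
\Phi(t)\ \ge\ \sum_{(i,j)\in X^*}(r_i+q_j)\ \ge\ \sum_{(i,j)\in X^*}\max\{t_iv_{ij},\,p_{ij}\}.
\]
The welfare of the output is $\Phi(t)+\sum_i(1-t_i)a_{E_i}(t_i)$. For $(i,j)\in X^*$, integration by parts gives
\[
\int_0^1(1-\tau)a_{E_i}(\tau)\,d\tau=\int_0^1S_{E_i}(\tau)\,d\tau\ \ge\ \int_0^1(\tau v_{ij}-p_{ij})_+\,d\tau .
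\]
Write $v=v_{ij}$ and $p=p_{ij}$, and recall that $p$ is determined by $t_{-i}$. Given $t_{-i}$, the two terms belonging to $i$ have expected sum at least
\[
p+2\int_0^1(\tau v-p)_+\,d\tau\ =\ p+\frac{(v-p)_+^2}{v}\ \ge\ \frac34v .
\]
Summing over $X^*$ proves the ratio. The running time is treated in Appendix~\ref{app}.
\end{proof}

This ratio is out of reach for universally truthful mechanisms.

\begin{theorem}\label{thm:universal}
The best ratio of a universally truthful mechanism for MWBM is $\frac{e}{e-1}$.
\end{theorem}
\begin{proof}
For the upper bound, draw $y_i\in[0,1]$ uniformly and independently for each job, and match greedily in decreasing order of $(1-e^{y_i-1})v_{ij}$, with a fixed rule for ties. Tang, Wu and Zhang \cite{TWZ} proved that the expected value is at least $(1-1/e)\OPT$. Fix $y$. Until job $i$ is matched, the run agrees with the run without $i$. So $i$ receives its most valuable reported machine among those that are free, in the latter run, when its edge is considered. This set of machines does not depend on its report, which proves truthfulness.

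For the lower bound, let $m=n$ and $v_{ij}=1+(n-j)/n^2$. Let $E_i=[k_i]$, with the $k_i$ independent and uniform in $[n]$. By Hall's theorem, a maximum matching has size $n-\max_k(|\{i:k_i\le k\}|-k)$. By Hoeffding's inequality, $\Ex[\OPT]=n-o(n)$.

Consider a deterministic truthful mechanism. Let $j_i$ be the machine, if any, that $i$ would receive by reporting $[n]$. Then $j_i$ is independent of $k_i$. Since type $[n]$ can report $[k_i]$, the report $[k_i]$ earns no machine better than $j_i$, and none at all if $j_i$ does not exist. Since type $[k_i]$ can report $[n]$, it must receive $j_i$ whenever $j_i\le k_i$. So job $i$ obtains positive value exactly when $j_i\le k_i$, and then it is on machine $j_i$.

Put $N_j=\sum_i\Pr[j_i=j]$ and $w_j=(n-j+1)/n$. Machine $j$ yields positive value with probability $N_jw_j\le1$, and $\sum_jN_j\le n$. The first inequality implies $N_jw_j\le N_j/e+(1-\frac1{ew_j})_+$. Hence
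\[
\sum_jN_jw_j\ \le\ \frac ne+1+n\int_{1/e}^1\Big(1-\frac1{ew}\Big)dw\ =\ \Big(1-\frac1e\Big)n+1 .
\]
All values are at most $1+1/n$. Averaging over deterministic mechanisms and letting $n\to\infty$ completes the proof.
\end{proof}

\subsection{A Reduction to Welfare Maximization}

For a general family $\F$, uniform discounts remain truthful, and they keep half of the optimum because $\Ex[t_i]=1/2$. To keep more, we draw larger discounts, and cancel each assignment just often enough to restore the job's VCG utility. In Algorithm~\ref{alg:general}, $S^i$ denotes the function $S_D$ of job $i$ for its actual report. Thus $S^i(1/e)=\Phi(1/e,t_{-i})-\Phi(0,t_{-i})$, and the algorithm makes at most $2n+1$ calls to an exact solver for $\F$.

\begin{algorithm}[h]
\caption{Mechanism for a Downward-Closed Family}\label{alg:general}
\begin{algorithmic}[1]
\STATE Draw $t_1,\dots,t_n$ independently with density $1/\tau$ on $[1/e,1]$.
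\STATE Compute a discounted optimum $X$.
\STATE Keep each $(i,j)\in X$ with probability $t_i+(1-t_i)\,e\,S^i(1/e)/v_{ij}$.
\RETURN the pairs that are kept.
\end{algorithmic}
\end{algorithm}

The function $S^i$ is convex and vanishes at $0$. With Lemma~\ref{lem:surplus}(a), this gives $eS^i(1/e)\le S^i(t_i)/t_i\le v_{ij}$ for $(i,j)\in X$. So the probability in step 3 lies in $[t_i,1]$.

\begin{lemma}\label{lem:general}
Algorithm~\ref{alg:general} is truthful in expectation.
\end{lemma}
\begin{proof}
Condition on $t_{-i}$. Suppose that $i$ reports $D$, and let $U$ be the set of useful discounts in $[1/e,1]$. The expected value of $i$ is
\[
V(D)=\int_U\Big(a_D(\tau)+e\,S_D(1/e)\,\frac{1-\tau}{\tau}\Big)d\tau .
\]
Note that $e\int_{1/e}^1\frac{1-\tau}{\tau}\,d\tau=1$.

Suppose first that $D=E_i$. Then $a_D$ vanishes on $[1/e,1]\setminus U$. Moreover, if $S_D(1/e)>0$ then $U=[1/e,1]$. Therefore
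\[
V(E_i)=\big(S_{E_i}(1)-S_{E_i}(1/e)\big)+S_{E_i}(1/e)=S_{E_i}(1).
\]
Now let $D$ be arbitrary. If $U$ is empty, then $V(D)=0$. Otherwise let $\tau_0=\sup U$. By Lemma~\ref{lem:surplus},
\[
V(D)\ \le\ \int_{1/e}^{\tau_0}a_D(\tau)\,d\tau+S_D(1/e)\ =\ S_D(\tau_0)\ \le\ S_{E_i}(1). \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:general}
For every downward-closed family $\F$, Algorithm~\ref{alg:general} is truthful in expectation, and its expected welfare is at least $1-1/e$ times that of the best member of $\F$ contained in $E$. In particular, the GAP has an $\frac{e}{e-1}$-approximate, truthful-in-expectation mechanism without money.
\end{theorem}
\begin{proof}
Truthfulness is Lemma~\ref{lem:general}. Each pair $(i,j)\in X$ is kept with probability at least $t_i$, so the expected welfare is at least $\Ex[\Phi(t)]$. For any $X^*\in\F$ contained in $E$, we have $\Phi(t)\ge\sum_{(i,j)\in X^*}t_iv_{ij}$. Finally, $\Ex[t_i]=1-1/e$.
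\end{proof}

We are free to shrink $\F$ in order to make it tractable. The next proof does so in the manner of maximal-in-range mechanisms for multi-unit auctions \cite{DN}.

\begin{corollary}\label{cor:fixed}
For fixed $m$ and $\epsilon>0$, the GAP has an $(\frac{e}{e-1}+\epsilon)$-approximate, truthful-in-expectation mechanism that runs in expected polynomial time.
\end{corollary}
\begin{proof}
Fix an integer $k$. A \emph{pattern} for machine $j$ consists of a set $K$ of at most $k$ jobs and a unit $\xi\in\{s_{hj}/n:h\in[n]\}$. It \emph{admits} a set $O$ if $s_{ij}\le n\xi$ for all $i\in O\setminus K$, and
\[
\sum_{i\in K}s_{ij}+\xi\sum_{i\in O\setminus K}\lceil s_{ij}/\xi\rceil\le1 .
\]
Let $\F$ consist of the assignments in which the set on each machine is admitted by some pattern. These assignments are feasible, and $\F$ is downward closed. We can optimize over $\F$ in time $n^{O(km)}$ times a polynomial: enumerate the patterns, and run a dynamic program over the $m$ rounded loads, which are integers of size at most $n^2$.

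Let $O$ fit on machine $j$. If $|O|\le k$, it is admitted with $K=O$. Otherwise let $h$ be the least valuable of its $k+1$ largest jobs, let $K$ be the other $k$, and let $\xi=s_{hj}/n$. Rounding adds at most $n\xi=s_{hj}$ to the load, so $O\setminus\{h\}$ is admitted. Thus $\F$ retains a fraction $k/(k+1)$ of $\OPT$. Now apply Theorem~\ref{thm:general} with $k$ large.
\end{proof}

Theorem~\ref{thm:general} also covers the model of \cite{CGL,CKKM} in which agents own weighted items, may hide some of them, and may win several, subject to an independence system. Treat each nonempty bundle of an agent's items as a machine, and let $\F$ consist of the choices of bundles whose union is independent. The ratio is again $\frac{e}{e-1}$. For $b$-matching and matroid intersection, which have efficient exact solvers, the mechanism runs in expected polynomial time. This improves the ratio $6.018$ obtained for $b$-matching in \cite{CKKM}.

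\section{An Efficient Mechanism for the GAP}\label{sec:auction}

The proofs in \S\ref{sec:discount} rely on an exact, integral optimum. We now give a mechanism that does not need one. We define an auction for one machine in \S\ref{sec:single}, combine these auctions into a truthful fractional mechanism in \S\ref{sec:fractional}, and round its output in \S\ref{sec:rounding}. Throughout,
\[
\sigma(s)=\begin{cases}1.52\,s&\text{if }s\le1/2,\\ 1.52\,s+0.26&\text{if }s>1/2,\end{cases}
\qquad \alpha=1.78,\qquad \delta=\frac1{250},\qquad L=1+\frac1\delta .
\]
We call $\sigma(s)$ the \emph{weight} of a job of size $s$. A set that fits on a machine contains at most one job larger than $1/2$, so its weight is at most $\alpha$.

\subsection{An Auction for a Single Machine}\label{sec:single}

Fix a machine $j$, write $\sigma_i=\sigma(s_{ij})$, and let
\[
Q_j=\Big\{z\in[0,1/\alpha]^n:\ \sum_i\sigma_iz_i\le1\Big\}.
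\]
Let $g(z)=z-\delta z^2/2$. On $[0,1]$, the function $g$ is increasing, has slope at most $1$, and satisfies $(1-\delta)z\le g(z)\le z$. The quadratic term serves to make the auction respond continuously to the bids.

Given bids $b\in\RR^n_{\ge0}$ and a price $p\ge0$, the \emph{demand} of job $i$ is $0$ if $b_i=0$, and otherwise
\[
\zeta_i(b_i,p)=\min\Big\{\frac1\alpha,\ \frac1\delta\Big(1-\frac{p\sigma_i}{b_i}\Big)_+\Big\}.
\]
Let $p(b)$ be the least $p\ge0$ with $\sum_i\sigma_i\zeta_i(b_i,p)\le1$. Job $i$ wins the \emph{share} $z_i(b)=\zeta_i(b_i,p(b))$, and its virtual \emph{payment} is $\pi_i(b)=b_i\,g(z_i(b))$. Demands are piecewise linear in $p$, so all of this can be computed exactly in polynomial time.

The demand of $i$ maximizes $b_ig(z)-p\sigma_iz$ over $z\in[0,1/\alpha]$, and the weight constraint is tight whenever $p(b)>0$. It follows that
\begin{equation}\label{eq:revenue}
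\sum_i\pi_i(b)=\max_{z\in Q_j}\sum_ib_i\,g(z_i).
\end{equation}

\begin{lemma}\label{lem:auction}
The payments have the following properties.
\begin{enumerate}
\item[(a)] If the set $O$ fits on the machine, then $(1-\delta)\sum_{i\in O}b_i\le\alpha\sum_i\pi_i(b)$.
\item[(b)] If $b\le b'$, then $\sum_i\pi_i(b)\le\sum_i\pi_i(b')$, and $\pi_k(b')\le\pi_k(b)$ for every $k$ with $b'_k=b_k$.
\item[(c)] Raising a single bid by $h$ changes each payment by at most $Lh$.
\item[(d)] If $b'_k\le b_k$ for $k\in A$ and $b'_k\ge b_k$ for $k\notin A$, then $\sum_{k\in A}\pi_k(b')\le\sum_{k\in A}\pi_k(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The vector equal to $1/\alpha$ on $O$ and $0$ elsewhere lies in $Q_j$. Apply \eqref{eq:revenue}.

(b) The first claim follows from \eqref{eq:revenue}. Demands increase with bids and decrease with the price. Hence $p(b')\ge p(b)$, which gives the second claim.

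(c) Let $b'$ be $b$ with $b_i$ raised by $h$. If $b_i=0$, then $\pi_i(b')\le h$. Suppose $b_i>0$. At a fixed price, the function $\beta\mapsto(1-p\sigma_i/\beta)_+$ has slope at most $1/\beta$. The price does not fall, so $z_i(b')\le z_i(b)+h/(\delta b_i)$. Therefore
\[
\pi_i(b')-\pi_i(b)=h\,g(z_i(b'))+b_i\big(g(z_i(b'))-g(z_i(b))\big)\le h+h/\delta=Lh .
\]
By (b), the other payments do not rise, and their total falls by no more than $\pi_i$ rises.

(d) Let $b''$ be the coordinatewise minimum of $b$ and $b'$. We apply (b) twice. In passing from $b$ to $b''$, the total payment does not rise and no payment outside $A$ falls, so the total over $A$ does not rise. In passing from $b''$ to $b'$, the bids in $A$ are unchanged, so no payment in $A$ rises.
\end{proof}

\subsection{A Truthful Fractional Mechanism}\label{sec:fractional}

Given reports $E$ and \emph{targets} $u\in\RR^n_{\ge0}$, job $i$ bids $(v_{ij}-u_i)_+$ on machine $j$ if $(i,j)\in E$, and bids $0$ otherwise. Let $z_{ij}(u)$ and $\pi_{ij}(u)$ be its share and payment there, and put $P_i(u)=\sum_j\pi_{ij}(u)$. We call $u$ an \emph{equilibrium} if $P(u)=u$.

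\begin{lemma}\label{lem:equilibrium}
There is a unique equilibrium. It can be approximated to within $\gamma$ in the $\ell_1$ norm in time polynomial in the input size and $\log(1/\gamma)$.
\end{lemma}
\begin{proof}
Let $\eta=1/(1+mL)$ and $G(u)=(1-\eta)u+\eta P(u)$. The map $G$ sends $\RR^n_{\ge0}$ to itself, and its fixed points are the equilibria.

Raise $u_i$ by $h$. Each bid of $i$ falls by at most $h$. By Lemma~\ref{lem:auction}(b,c), $P_i$ falls by at most $mLh$, no other $P_k$ falls, and $\sum_kP_k$ does not rise. Since $1-\eta=\eta mL$, no coordinate of $G$ falls. The sum of the coordinates of $G$ rises by at most $(1-\eta)h$. So $G$ moves by at most $(1-\eta)h$ in the $\ell_1$ norm.

Changing one coordinate at a time shows that $G$ is a $(1-\eta)$-contraction, so it has a unique fixed point. That point has norm at most $V=\sum_{i,j}v_{ij}$. Iterate $G$ from $0$ for $O(\eta^{-1}\log(2+V/\gamma))$ steps, rounding each coordinate down to a multiple of $\eta\gamma/(2n)$ after each step. The rounding errors contribute at most $\gamma/2$ in total, and so does the remaining error of the iteration.
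\end{proof}

\begin{algorithm}[h]
\caption{Fractional Mechanism for the GAP}\label{alg:fractional}
\begin{algorithmic}[1]
\STATE Let $u$ be the equilibrium for the reported edges $E$.
\RETURN $x$, where $x_{ij}=\pi_{ij}(u)/v_{ij}$.
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:fractional}, a truthful job $i$ receives value $\sum_jv_{ij}x_{ij}=u_i$. We first bound the welfare.

\begin{lemma}\label{lem:ratio}
The equilibrium for truthful reports satisfies $\OPT\le\big(1+\frac{\alpha}{1-\delta}\big)\sum_iu_i$.
\end{lemma}
\begin{proof}
Let $X^*$ be optimal. Apply Lemma~\ref{lem:auction}(a) to the set that $X^*$ places on each machine, and sum:
\[
\OPT-\sum_iu_i\ \le\sum_{(i,j)\in X^*}(v_{ij}-u_i)_+\ \le\ \frac{\alpha}{1-\delta}\sum_{i,j}\pi_{ij}(u)\ =\ \frac{\alpha}{1-\delta}\sum_iu_i . \qedhere
\]
\end{proof}

One comparison of equilibria handles all misreports at once.

\begin{lemma}\label{lem:truthful}
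Algorithm~\ref{alg:fractional} is truthful.
\end{lemma}
\begin{proof}
Fix the reports of the jobs other than $i$. Let $u,b,\pi$ be the equilibrium targets, bids and payments when $i$ reports $E_i$, and let $u',b',\pi'$ be those when it reports $D$. Its true value from the misreport is $V'=\sum_{j\in E_i}\pi'_{ij}\le u'_i$. We must show that $V'\le u_i$, so we may assume that $u'_i>u_i$.

Let $K=\{k\ne i:u'_k>u_k\}$. Put $A_j=K\cup\{i\}$ if $j\in E_i$, and $A_j=K$ otherwise. On machine $j$, each job in $A_j$ has a higher target after the misreport. Its bid therefore does not rise; for $i$, this holds whether or not $j\in D$. Each job $k\ne i$ outside $K$ has $u'_k\le u_k$, so its bid does not fall. If $j\notin E_i$, then $b_{ij}=0\le b'_{ij}$. Thus Lemma~\ref{lem:auction}(d) applies to $A_j$. Summing over the machines gives
\[
V'+\sum_{k\in K}u'_k\ \le\ u_i+\sum_{k\in K}u_k .
\]
By the definition of $K$, this implies $V'\le u_i$.
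\end{proof}

\subsection{Rounding}\label{sec:rounding}

It remains to turn $x$ into a lottery over feasible assignments. Each machine will invite a set of jobs that fits on it, and each job will accept at most one invitation. We begin with the invitations.

\begin{lemma}\label{lem:packing}
For rational $z\in Q_j$, we can construct in polynomial time a distribution over sets that fit on machine $j$, which contains each job $i$ with probability $q_i=z_i/(1+z_i)$.
\end{lemma}
\begin{proof}
Note that $q_i\le1/(1+\alpha)<0.36$. Regard each point of $[0,1)$ as a bin. Process the jobs in nonincreasing order of size, and add job $i$ to a set of least loaded bins of measure $q_i$. Each step needs to split at most one interval of identical bins, so there are at most $n+1$ such intervals. If no load ever exceeds $1$, a uniformly random bin has the required distribution.

Suppose instead that the first overflow is caused by a job $f$ of size $s$. Consider the bins just before $f$ is added. Every job in them has size at least $s$. Call a bin \emph{heavy} if its load exceeds $1-s$. Let $\lambda$ be the measure of the other bins, so that $\lambda<q_f<0.36$. Let $\ell$ be the least load of any bin, and let $w$ be the least weight of a heavy bin.

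The average weight of a bin is the sum of $\sigma_iq_i$ over the jobs placed so far. Since $z_i\ge q_i$ and $z_f=q_f/(1-q_f)>\lambda/(1-\lambda)$, we get
\begin{equation}\label{eq:packing}
1\ \ge\ \sum_i\sigma_iz_i\ >\ (1-\lambda)\,w+1.52\,\lambda\ell+\sigma(s)\frac{\lambda}{1-\lambda}.
\end{equation}
We show that the right side is at least $1$, which is a contradiction. Let $B$ be a heavy bin of weight $w$.

\emph{Case 1: $s>1/2$.} The bin $B$ is nonempty, so $w\ge\sigma(s)>1$. The right side is at least $(1-\lambda)+\lambda=1$.

\emph{Case 2: $s\le1/2$, and $B$ contains a job larger than $1/2$.} The right side is at least
\[
(1-\lambda)\big(1.52(1-s)+0.26\big)+1.52\,s\,\frac{\lambda}{1-\lambda}.
\]
This is affine in $s$, so it suffices to check $s=0$ and $s=1/2$. At $s=0$ it is at least $0.64\cdot1.78>1$. At $s=1/2$ it equals
\[
1.02(1-\lambda)+\frac{0.76}{1-\lambda}-0.76\ \ge\ 2\sqrt{1.02\cdot0.76}-0.76\ >\ 1,
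\]
since $1.02\cdot0.76=0.7752>0.88^2$.

\emph{Case 3: $s\le1/2$, and the largest job in $B$ has size $\omega\le1/2$.} Let $\Lambda$ be the load of $B$. As $\Lambda>1-s\ge1/2$, the bin holds at least two jobs, and so $\Lambda\ge\omega+s$. Averaging these two bounds gives
\[
\Lambda\ \ge\ 0.68(1-s)+0.32(\omega+s)\ =\ 0.68+0.32\,\omega-0.36\,s .
\]
We claim that $\ell\ge\Lambda-\omega$. Let $B'$ be a bin of load $\ell$. If every job of $B$ is in $B'$, the claim is clear. Otherwise consider the last job that was added to $B$ but not to $B'$. Just before that step, $B$ was no more loaded than $B'$. Every later job in $B$ is also in $B'$. This proves the claim.

Using $\lambda/(1-\lambda)\ge\lambda$ and $\omega\ge s$, the right side of \eqref{eq:packing} is now at least
\[
1.52\big(\Lambda-\lambda(\omega-s)\big)\ \ge\ 1.52\big(\Lambda-0.36(\omega-s)\big)\ \ge\ 1.52\,(0.68-0.04\,\omega)\ \ge\ 1.52\cdot0.66\ >\ 1 . \qedhere
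\]
\end{proof}

Invitations are less likely than the shares $z_{ij}$. The next lemma shows that they still suffice, because the bids were lowered by the targets.

\begin{lemma}\label{lem:rounding}
Let $u\in\RR^n_{\ge0}$, and let $(z_{ij})_i\in Q_j$ for each $j$. Suppose that $y\ge0$ satisfies
\[
v_{ij}y_{ij}\le(v_{ij}-u_i)_+\,z_{ij}\quad\text{for all }i,j,\qquad\qquad\sum_jv_{ij}y_{ij}\le u_i\quad\text{for all }i .
\]
If these data are rational, we can sample in expected polynomial time a feasible assignment that contains each pair $(i,j)$ with probability exactly $y_{ij}$.
\end{lemma}
\begin{proof}
The machines independently draw sets of invited jobs from Lemma~\ref{lem:packing}. So $j$ invites $i$ with probability $q_{ij}=z_{ij}/(1+z_{ij})$. Job $i$ visits the machines with $y_{ij}>0$ in nonincreasing order of $v_{ij}$. Let $r_{ij}=1-\sum_hy_{ih}$, where the sum is over the machines visited before $j$. If $i$ is still unassigned on reaching $j$, and is invited there, we assign it to $j$ with probability $y_{ij}/(r_{ij}q_{ij})$.

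We check that this is a probability. The earlier machines are at least as valuable as $j$, so $v_{ij}(1-r_{ij}+y_{ij})\le u_i$. Since $y_{ij}>0$, the first hypothesis gives $1-u_i/v_{ij}\ge y_{ij}/z_{ij}$. Therefore
\[
r_{ij}\ \ge\ y_{ij}+1-\frac{u_i}{v_{ij}}\ \ge\ y_{ij}+\frac{y_{ij}}{z_{ij}}\ =\ \frac{y_{ij}}{q_{ij}} .
\]
By induction along its visits, $i$ reaches $j$ unassigned with probability $r_{ij}$. This event is independent of the set drawn by $j$. So $i$ is assigned to $j$ with probability $y_{ij}$. Every machine receives a subset of its invited jobs, and hence the assignment is feasible.
\end{proof}

The output $x$ of Algorithm~\ref{alg:fractional} satisfies the inequalities of Lemma~\ref{lem:rounding}, but we can only compute it approximately. We correct for this in the final proof, so that truthfulness remains exact.

\begin{theorem}\label{thm:poly}
The GAP has a $2.8$-approximate mechanism without money that is truthful in expectation in the private graph model and runs in expected polynomial time.
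\end{theorem}
\begin{proof}
We sample a feasible assignment with marginals exactly $(1-\delta)x$. By Lemma~\ref{lem:truthful}, this is truthful in expectation. By Lemma~\ref{lem:ratio}, its ratio is at most $\frac1{1-\delta}\big(1+\frac{\alpha}{1-\delta}\big)<2.8$.

Let $u$ be the equilibrium. Use Lemma~\ref{lem:equilibrium} to compute a rational $\hat u\ge0$ with $\|\hat u-u\|_1\le\gamma$. Put
\[
y_{ij}=\frac{\pi_{ij}(\hat u)}{v_{ij}}\cdot\min\Big\{1,\frac{\hat u_i}{P_i(\hat u)}\Big\},
\]
with $y_{ij}=0$ if $P_i(\hat u)=0$. Then $y$ satisfies Lemma~\ref{lem:rounding} with targets $\hat u$ and shares $z(\hat u)$. By Lemma~\ref{lem:auction}(c), we have $|\pi_{ij}(\hat u)-\pi_{ij}(u)|\le L\gamma$. Hence $|P_i(\hat u)-\hat u_i|\le(mL+1)\gamma$, and
\[
v_{ij}\,|y_{ij}-x_{ij}|\ \le\ L\gamma+\big(P_i(\hat u)-\hat u_i\big)_+\ \le\ (L+mL+1)\gamma .
\]
We choose $\gamma$, of polynomial bit length, so that $|y_{ij}-x_{ij}|\le\delta/(nm)$ for all pairs.

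With probability $1-\delta$, round $y$ by Lemma~\ref{lem:rounding}. Otherwise pick a uniformly random pair, and assign only that pair, provided it was reported. Each reported pair is now present with probability
\[
\hat y_{ij}=(1-\delta)y_{ij}+\frac{\delta}{nm}\ \ge\ (1-\delta)x_{ij}.
\]
Keep each assigned pair with probability $(1-\delta)x_{ij}/\hat y_{ij}$. By Lemma~\ref{lem:equilibrium}, this probability can be computed to within $2^{-k}$ in time polynomial in $k$ and the input size. So the coin can be tossed exactly in expected polynomial time (Appendix~\ref{app}).
\end{proof}

Two questions remain open. The first is whether the ratio $\frac{e}{e-1}$ of Theorem~\ref{thm:general} can be reached in polynomial time for any number of machines. A better weight function would not suffice, since Lemma~\ref{lem:ratio} cannot give a ratio below $2$. The second is the best truthful-in-expectation ratio for the GAP without a time limit, which lies between the lower bound of about $1.09$ from \cite{DG} and $\frac{e}{e-1}$.

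\appendix
\section{Exact Sampling}\label{app}

We reveal random reals only as precisely as needed. A similar device is used in \cite{DRY}.

\paragraph{Coins.} Suppose that $\theta\in[0,1]$ can be approximated to within $2^{-k}$ in time polynomial in $k$ and the input size. For $k=1,2,\dots$, reveal the $k$th bit of a uniform $R\in[0,1]$ and compute such an approximation. Stop once it is certain whether $R<\theta$. Round $k$ is reached with probability $O(2^{-k})$. So this tosses a coin of bias exactly $\theta$ in expected polynomial time.

\paragraph{Discounts.} Suppose that $\F$ has a polynomial-time exact solver for rational weights, and that $\log|\F|$ is polynomially bounded. Both conditions hold in all our claims of efficiency. Negative weights cause no difficulty, since the corresponding jobs can be dropped. The discounts have the form $R_i$ or $e^{-R_i}$, with independent uniform $R_i$.

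In round $k$, put $\gamma=2^{-k}$ and reveal enough bits to obtain a rational $\hat t$ with $\|\hat t-t\|_\infty\le\gamma$. Compute an optimum $X$ for $\hat t$. Test whether $X$ is also optimal at the $2n$ points obtained by changing one coordinate of $\hat t$ by $\pm n\gamma$. The convex hull of these points contains $t$. So if the test succeeds, $X$ is a discounted optimum for $t$, and we stop.

The test can fail only if $t$ lies within $\ell_\infty$ distance $(n+1)\gamma$ of a hyperplane on which two members of $\F$, with different vectors of job values, are tied. There are at most $|\F|^2$ such hyperplanes. The discounts are independent with densities at most $e$, so each hyperplane is this close with probability $O(n^2\gamma)$. Round $k$ therefore fails with probability $O(|\F|^2n^22^{-k})$, and the expected running time is polynomial.

Finally, the probabilities in step 3 of Algorithm~\ref{alg:general} are Lipschitz functions of $t$, with constants of polynomial bit length. The solver lets us approximate them to any precision by revealing further bits, so those coins can be tossed as above.

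\end{document}
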